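\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}
\newcommand{\BS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Complexes with unique embeddings in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Georgakopoulos and Kim proved that a simply connected $2$-complex has at most one locally flat embedding in the 3-sphere, up to homeomorphism, if its link graphs satisfy a connectivity condition. We drop all assumptions on the links and determine exactly which finite simply connected $2$-complexes embed uniquely. The criterion is combinatorial and can be tested in polynomial time. We also address their problem about $n$-complexes in $\BS^{n+1}$. Whitney's theorem extends to shellable complexes in every dimension. The extension to $(n-1)$-connected complexes that they suggested fails for every $n\ge3$, and for $n\ge5$ unique embeddability of such complexes is undecidable.
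\end{abstract}

\section{Introduction}

Call two embeddings $\phi,\psi$ of a space in a sphere \emph{equivalent} if $\psi=\alpha\circ\phi$ for some homeomorphism $\alpha$ of the sphere. The model for this paper is a classical result on planar graphs.

\begin{theorem}[Whitney \cite{Whi}]\label{whitney}
Any two embeddings of a finite 3-connected graph in $\BS^2$ are equivalent.
\end{theorem}

Georgakopoulos and Kim found an analogue one dimension higher. They call a $2$-complex \emph{Whitney} if each link graph is a cycle, a theta graph or a subdivision of a 3-connected planar graph, and the edges lying in at least three faces form a connected graph.

\begin{theorem}[Georgakopoulos and Kim \cite{GK}]\label{gk}
Any two locally flat embeddings of a finite, simply connected, Whitney $2$-complex in $\BS^3$ are equivalent.
\end{theorem}

The Whitney condition is not necessary. Link graphs with many planar embeddings can constrain each other so that only one choice survives, and this can happen even when they have cut vertices. Our main result replaces the condition by one that is necessary and sufficient.

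\begin{theorem}\label{main}
Let $X$ be a finite simply connected $2$-complex that embeds in $\BS^3$. All locally flat embeddings of $X$ in $\BS^3$ are equivalent if and only if $X$ is coherent. Coherence can be decided in polynomial time.
\end{theorem}

Coherence is defined in Section~\ref{sec def}, without reference to an embedding. Roughly, it says that a few simple rules deduce the cyclic order of any three faces around an edge from that of any other three. The links of $X$ are arbitrary, and $X$ need not be pure.

\medskip
Georgakopoulos and Kim \cite[Problem 1.1]{GK} asked which $n$-complexes embed uniquely in $\BS^{n+1}$. They suggested assuming that the complex is $(n-1)$-connected and that its links are uniquely embeddable. For general $n$ we consider piecewise linear (PL) embeddings, and a \emph{link graph} is the link of an $(n-2)$-simplex. The next theorem is Theorem~\ref{whitney} when $n=1$.

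\begin{theorem}\label{shell}
Let $X$ be a shellable $n$-complex, $n\ge1$, whose link graphs are 3-connected. Then any two PL embeddings of $X$ in $\BS^{n+1}$ are equivalent.
\end{theorem}

The suggested hypotheses, however, do not suffice.

\begin{theorem}\label{neg}
Let $\mathcal C_n$ be the class of $(n-1)$-connected $n$-complexes that PL embed in $\BS^{n+1}$, have 3-connected link graphs, and in which the link of each $d$-simplex, $0\le d\le n-2$, is uniquely embeddable in $\BS^{n-d}$. For every $n\ge3$ some member of $\mathcal C_n$ has two inequivalent PL embeddings in $\BS^{n+1}$. For $n\ge5$, no algorithm decides whether a given member of $\mathcal C_n$ is uniquely embeddable.
\end{theorem}

Theorem~\ref{high} below identifies the missing hypothesis: certain manifolds built from the complex must be simply connected. We prove that this is sufficient for all $n\ge2$ and necessary for $n\ne3$. We have not been able to prove necessity for $n=3$.

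We also do not treat $2$-complexes that are not simply connected. Theorem~\ref{main} is false for them, as a triangulated torus shows. Some of them do embed uniquely, for reasons as deep as the Gordon--Luecke theorem; see the end of Section~\ref{sec proof}.

\medskip
The \emph{existence} of embeddings is well understood. Carmesin \cite{Car} proved that a simply connected $2$-complex embeds in $\BS^3$ exactly when it has a planar rotation system, and characterised this by excluded minors. Uniqueness in the locally 3-connected case is also used by Carmesin and Lichev \cite{CL}. Fulek and T\'oth \cite{FT} and Bl\"asius, Fink and Rutter \cite{BFR} gave polynomial algorithms for finding a planar rotation system.

The three reductions in Section~\ref{sec rot} are adapted from those of \cite{BFR}, which go back in part to \cite{Car,FT}. There they only have to preserve the existence of a solution, whereas we must keep track of uniqueness. The notion of coherence was suggested by Gallai's treatment of uniquely orientable comparability graphs \cite{Gal}. The case $n=3$ of Theorem~\ref{neg} rests on examples of Lickorish \cite{Lic}.

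\medskip
The proofs are organised as follows. In Section~\ref{sec rot} we characterise the $2$-complexes, simply connected or not, that have only one planar rotation system. In Section~\ref{sec chambers} we cut the sphere open along an embedded complex and show when the pieces are balls; this replaces the fattening used in \cite{GK} and works in all dimensions. In Section~\ref{sec fill} we construct new embeddings. Section~\ref{sec proof} deduces the theorems.

\section{Preliminaries}

\subsection{Graphs}

Graphs are finite and loopless, and may have parallel edges. We write $E(x)$ for the set of edges at a vertex $x$. A \emph{bridge} of a cycle $Z$ in a graph $L$ is a component of the topological space $L\sm Z$. A \emph{foot} is a pair $(z,c)$, where $z$ is a vertex of $Z$ and $c\in E(z)$ is not an edge of $Z$. It belongs to the bridge containing the interior of $c$.

\subsection{Complexes}

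Complexes are finite and simplicial; the cell complexes of \cite{GK} become simplicial after subdivision. In an $n$-complex, \emph{facets} are $n$-simplices and \emph{ridges} are $(n-1)$-simplices. The complex is \emph{normal} if it is pure and the link of every simplex of dimension at most $n-2$, including the empty simplex, is connected. Normality passes to links and subdivisions.

A pure $n$-complex is \emph{shellable} if its facets can be ordered so that each one after the first meets the union of its predecessors in a non-empty union of ridges. Such a complex is normal and $(n-1)$-connected, and its links are shellable. Deleting the interiors of the facets that are attached along their whole boundary leaves a collapsible complex.

We use standard PL topology \cite{RS}. We also use the Poincar\'e conjecture, in the topological category in all dimensions and in the PL category in dimensions $3$ and at least $5$.

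\subsection{Local flatness}

An embedding $\phi$ of a $2$-complex $X$ in $\BS^3$ is \emph{locally flat} \cite{GK} if near each of its points the pair $(\BS^3,\phi(X))$ is homeomorphic to the open cone over $(\BS^2,G)$, where $G$ is the link of that point. PL embeddings are locally flat, and conversely we have the following.

\begin{lemma}\label{tame}
Every locally flat embedding $\phi$ of a $2$-complex $X$ in $\BS^3$ is equivalent to a PL embedding.
\end{lemma}
\begin{proof}
Locally tame closed subsets of $\BS^3$ are tame \cite{Bing}, so we may assume that $Y=\phi(X)$ is a polyhedron. Every homeomorphism between $2$-complexes is isotopic to a PL one \cite{EBr}. Hence there is an isotopy $g_t$ of $Y$ with $g_0=\mathrm{id}$ and $g_1\circ\phi$ PL. We extend $g_1$ to $\BS^3$.

Let $V$ be the finite set of points near which $Y$ is not a book, that is, the product of an open interval with the cone on a finite, possibly empty, set. The isotopy fixes $V$. The set $Y\sm V$ is the disjoint union of a 1-manifold $Y_1$ and a purely 2-dimensional part $Y_2$. Cutting $\BS^3\sm V$ along $Y_2$ gives a 3-manifold. Its boundary $\hat Y$ is assembled from the two sides of the sheets of $Y_2$, according to their cyclic orders at the branch lines. By continuity $g_t$ preserves these orders, so it lifts to an isotopy $\hat g_t$ of $\hat Y$.

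Choose a collar $\hat Y\times[0,1]$ and a tube $Y_1\times D^2$ which are disjoint and closed in this 3-manifold, and whose fibres have diameters tending to $0$ near $V$. The required extension is $(y,s)\mapsto(\hat g_{1-s}(y),s)$ on the collar, $(y,z)\mapsto(g_{1-|z|}(y),z)$ on the tube, and the identity elsewhere.
\end{proof}

From now on embeddings are PL, while equivalences are arbitrary homeomorphisms. An $n$-complex is \emph{uniquely embeddable} if it has exactly one embedding in $\BS^{n+1}$ up to equivalence. The \emph{chambers} of an embedding are the components of the complement of its image.

\subsection{Rotation systems and local hypersurfaces}

A \emph{rotation system} $\sigma$ of an $n$-complex $X$ gives each oriented ridge a cyclic order of the facets containing it, in such a way that reversing the orientation reverses the order. It is \emph{planar} if the cyclic orders it induces on each link graph come from a drawing of that graph in $\BS^2$. An embedding in the oriented sphere $\BS^{n+1}$ induces a planar rotation system. An ambient homeomorphism preserves or reverses this system according as it preserves or reverses orientation.

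\begin{lemma}\label{3con}
A normal complex with 3-connected link graphs has at most one planar rotation system up to reversal.
\end{lemma}
\begin{proof}
Every ridge lies in at least three facets. By Theorem~\ref{whitney}, two planar systems are equal or opposite on each link graph. Hence the same alternative holds at all ridges of a facet. By normality, any two facets are joined by a chain of facets in which consecutive members share a ridge.
\end{proof}

Let $X$ be pure. Take two copies of each facet, one for each orientation. Whenever $g$ follows $f$ in the cyclic order at an oriented ridge $r$, glue along $r$ the copy of $f$ inducing the orientation of $r$ to the copy of $g$ inducing the opposite one. The resulting space $S(\sigma)$ maps naturally onto $X$. Its components are the \emph{local hypersurfaces} of $\sigma$. For $n=2$ these are Carmesin's local surfaces \cite{Car}.

If $\tau$ is a simplex of $X$ of dimension at most $n-2$, the links of its copies in $S(\sigma)$ are the local hypersurfaces of its link in $X$. We call $\sigma$ \emph{locally spherical} if these are homeomorphic to spheres for every non-empty such $\tau$. This is automatic for $n\le2$, and it is unaffected by subdivision.

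\section{Definition of coherent complexes and statement of the main results}\label{sec def}

A \emph{paired graph} is a graph $L$ with a fixed-point-free involution $x\mapsto\bar x$ of its vertices and an identification of $E(x)$ with $E(\bar x)$ for each pair. The disjoint union $L_X$ of the link graphs of a $2$-complex $X$ is a paired graph. Indeed, an edge $uv$ of $X$ gives a vertex in the link of $u$ and a vertex in the link of $v$, and the edges at either correspond to the triangles containing $uv$.

A \emph{rotation system} of a paired graph consists of cyclic orders $\sigma_x$ of the sets $E(x)$, with $\sigma_{\bar x}$ the reverse of $\sigma_x$. It is \emph{planar} if it comes from a drawing in $\BS^2$. The planar rotation systems of $L_X$ are those of $X$. A \emph{tripod} is a vertex $x$ with an ordered triple $abc$ of distinct elements of $E(x)$.

\begin{definition}
A \emph{valuation} of a paired graph assigns to each tripod an element $\kappa_x(abc)$ of a rational vector space, subject to the following rules.
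\begin{enumerate}[\upshape(V1)]
\item $\kappa_x$ is alternating, and $\kappa_{\bar x}=-\kappa_x$.
\item $\kappa_x(abc)+\kappa_x(acd)=\kappa_x(abd)+\kappa_x(bcd)$ for distinct $a,b,c,d\in E(x)$.
\item For every directed cycle $Z$, all feet of one bridge have the same value. Here the value of $(z,c)$ is $\kappa_z(abc)$, where $Z$ enters $z$ along $a$ and leaves along $b$.
\item If the two terms on the left of {\upshape(V2)} are equal, then all four are equal.
\end{enumerate}
The \emph{rank} of a paired graph is the largest dimension spanned by the values of a valuation.
\end{definition}

The rank can be computed as follows. Start with the vector space that has the tripods as a basis, and factor out the linear relations (V1)--(V3). As long as some instance of (V4) fails, factor out the equation it demands. Each such step lowers the dimension. The outcome is a \emph{universal} valuation, of which every valuation is a linear image. Its dimension is the rank.

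Rotation systems do not record the relative position of the components of a link. To account for it, define a \emph{tack} of $X$ to be a pair $(Z,D)$, where $Z$ is a cycle in a link graph and $D$ is a component of the same link graph not containing $Z$.

\begin{definition}
A $2$-complex $X$ is \emph{coherent} if the rank of $L_X$ plus the number of tacks of $X$ is at most $1$.
\end{definition}

A Whitney complex has no tacks. The argument of \cite[Section 4.1]{GK} shows that it has at most one planar rotation system up to reversal. So if it is embeddable, it is coherent by Theorem~\ref{rot} below, and Theorem~\ref{main} contains Theorem~\ref{gk}.

For a coherent complex that is not Whitney, take $K_{1,4}\times[0,1]$ with legs $a,b,c,d$. Glue $a$ to $b$ and $c$ to $d$ at level $0$, and glue $b$ to $c$ and $d$ to $a$ at level $1$. The result is contractible, and the links at the two ends of its spine are figure-eight graphs. Neither link determines the cyclic order at the spine up to reversal. But (V3) gives $\kappa(abc)=\kappa(abd)$ and $\kappa(acd)=\kappa(bcd)$ at one end, and $\kappa(abc)=\kappa(bcd)$ at the other. So the rank is $1$.

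\subsection{Higher dimensions}

Theorems~\ref{shell} and~\ref{neg} will be derived from the following criterion.

\begin{theorem}\label{high}
Let $X$ be an $(n-1)$-connected normal $n$-complex, $n\ge2$. Let $\sigma$ be a locally spherical rotation system induced by an embedding of $X$ in $\BS^{n+1}$.
\begin{enumerate}[\upshape(i)]
\item If every local hypersurface of $\sigma$ is simply connected, then all embeddings inducing $\sigma$ are equivalent.
\item If $n\ne3$ and some local hypersurface is not simply connected, then two inequivalent embeddings induce $\sigma$.
\end{enumerate}
\end{theorem}

In particular, if moreover the link graphs are 3-connected and $n\neq3$, then by Lemma~\ref{3con} $X$ is uniquely embeddable if and only if its local hypersurfaces are simply connected.

\section{Uniqueness of rotation systems}\label{sec rot}

We identify a cyclic order with the function that is $1$ on the triples occurring in that order and $-1$ on the others.

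\begin{lemma}\label{pm}
The planar rotation systems of a paired graph are exactly its valuations with values in $\{1,-1\}$.
\end{lemma}
\begin{proof}
An alternating $\pm1$-valued function satisfies (V2) if and only if it is a cyclic order, and (V4) then holds automatically. A planar system satisfies (V3) by the Jordan curve theorem.

Conversely, a rotation system embeds each component cellularly in a closed oriented surface. If (V3) holds, then whenever one cycle leaves another it returns on the same side. So any two cycles have algebraic intersection number $0$. Since cycles generate the first homology of the surface, the surface is a sphere.
\end{proof}

\begin{theorem}\label{rot}
Let $L$ be a paired graph with a planar rotation system $\sigma$. Then $\pm\sigma$ are its only planar rotation systems if and only if $L$ has rank at most $1$.
\end{theorem}

\begin{proof}
If the rank is at most $1$, any two $\pm1$-valued valuations are proportional, and Lemma~\ref{pm} applies.

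For the converse, suppose that $\pm\sigma$ are the only planar systems, and let $\kappa$ be the universal valuation. Every equation between values of $\kappa$ also holds for $\sigma$. Call a tripod \emph{positive} if $\sigma$ is $1$ on it. We must show that $\kappa$ is constant on positive tripods. We use induction on the maximum degree $k$ and, for fixed $k$, on the number of vertices of degree $k$.

Suppose $k\le3$, and let $v$ be the value of a positive tripod. Reverse $\sigma_x$ at each vertex $x$ of degree $3$ whose positive tripods have value $v$. By (V1), $x$ and $\bar x$ are treated alike. Two feet of one bridge have the same value under both $\kappa$ and $\sigma$, so their vertices are treated alike as well. The new system therefore satisfies (V3), and is planar. It must be $-\sigma$, so all positive tripods have value $v$.

Now let $k\ge4$. We make three preliminary observations.

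First, regard $E(x)$ as the vertex set of a convex polygon, in the order $\sigma_x$, and the positive tripods at $x$ as triangles. By (V4), if the two triangles of one triangulation of a quadrilateral have value $v$, so do those of the other. Such exchanges connect all triangulations of a polygon. Hence:
\begin{itemize}
\item[(A)] If all triangles of one triangulation of the polygon have value $v$, then so do all positive tripods at $x$.
\end{itemize}

Second, call a partition $E(x)=A\sqcup B$ with $|A|,|B|\ge2$ a \emph{split} if $\kappa_x(aa'b)$ does not depend on $b\in B$ and $\kappa_x(bb'a)$ does not depend on $a\in A$, for all distinct $a,a'\in A$ and distinct $b,b'\in B$. Let $L^x$ be obtained from $L$ by replacing $x$ by one leaf for each edge at $x$. By (V3):
\begin{itemize}
\item[(B)] A partition with $|A|,|B|\ge2$ is a split if $A$ and $B$ lie in disjoint connected subgraphs of $L^x$.
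\end{itemize}

Third, we shall construct paired graphs $L'$ that come earlier in the induction, with a recipe turning $\kappa$ and $\sigma$ into valuations $\kappa'$ and $\sigma'$ of $L'$. We call this a \emph{reduction} if every planar system of $L'$ arises by the recipe from a planar system of $L$. In that case $\pm\sigma'$ are the only planar systems of $L'$, so $L'$ has rank at most $1$. The pair $(\kappa',\sigma')$ is a valuation, so $\kappa'$ is constant on the positive tripods of $L'$.

\medskip\noindent
\textbf{Case 1: some vertex $x$ of degree $k$ has a split $A\sqcup B$.}
Replace $x$ by two vertices $x_A,x_B$, incident with $A$ and $B$ respectively, and joined by a new edge $t$. Define $\kappa'$ at $x_A$ from $\kappa_x$ by substituting any element of $B$ for $t$, and similarly at $x_B$. Then do the same at $\bar x$, and pair $x_A$ with $\bar x_A$ and $x_B$ with $\bar x_B$. The new vertices have degree less than $k$. Rules (V1), (V2) and (V4) are inherited.

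We check that replacing $x$ preserves (V3); the same argument then applies to $\bar x$. Let $Z$ be a directed cycle of the new graph. If $Z$ avoids both $x_A$ and $x_B$, or if $Z$ contains $t$, then contracting $t$ preserves its bridges and the values of their feet. If $Z$ contains $x_A$ but not $x_B$, then the bridges of $Z$ in $L$ having a foot $(x,b)$ with $b\in B$ merge into one. All these feet have the same value, which is that of $(x_A,t)$. The case with $A$ and $B$ exchanged is symmetric.

It remains to treat the case that $t$ is a chord of $Z$. Let $P_1,P_2$ be the two arcs of $Z$ between its ends, and let $Z_i=P_i+t$, directed along $Z$. We already know (V3) for $Z_1$ and $Z_2$. For an edge $c$ outside $Z+t$, let $s_i(c)$ be the value of the bridge of $Z_i$ containing $c$. The bridge of $Z_1$ containing $P_2$ and the bridge of $Z_2$ containing $P_1$ have the same value $\theta$, by (V1) at $x_A$. Both feet of $t$ on $Z$ have value $-\theta$. Every other foot $(z,c)$ on $Z$ has value
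\[ s_1(c)+s_2(c)-\theta. \]
Indeed, if $z$ is an inner vertex of $P_1$ then $s_2(c)=\theta$, similarly for $P_2$, and if $z\in\{x_A,x_B\}$ the formula is (V2). A bridge of $Z$ other than $t$ lies in a single bridge of each $Z_i$, so (V3) follows.

Contracting the two new edges turns a planar system of $L'$ into one of $L$, from which the recipe recovers it. So we have a reduction. Every positive tripod of $L$ shares its value with a positive tripod of $L'$, and we are done.

\medskip
From now on no vertex of degree $k$ has a split.

\medskip\noindent
\textbf{Case 2: some vertex $x$ of degree $k$ is not a cut vertex.}
Take a minimal tree in $L^x$ containing the $k$ new leaves. If it had two vertices of degree at least $3$, deleting an edge between them would give a split by (B). So it is a subdivided star. Its centre $y$ has degree $k$ in $L$, as $k$ is the maximum degree.

No path avoiding $x$ and $y$ joins two legs of the star. Otherwise a shortest such path would meet only two legs, and by (B) these two would be split from the others. Hence the component of $x$ is a union of graphs $L_a$, $a\in E(x)$, which pairwise meet only in $x$ and $y$, and each of which has exactly one edge at $x$ and one at $y$. This gives a bijection between $E(x)$ and $E(y)$. Under it, (V3) gives $\kappa_y=-\kappa_x$.

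Let $L_a^+$ be $L_a$ with an additional edge $xy$. A subdivision of $L_a^+$ is a subgraph of $L$. Conversely, planar drawings of the $L_a^+$ can be combined into a planar drawing of the component with any prescribed cyclic order at $x$, and its reverse at $y$.

Suppose first that $y\ne\bar x$. Form $L'$ by replacing the component by the disjoint union of the $L_a^+$. Pair the copies of $x$ and $y$ in each $L_a^+$, which have degree $2$, and pair $\bar x$ with $\bar y$ using the above bijection. By the previous paragraph, restriction is a reduction. The positive tripods at $x$ and $y$ have the same values as those at $\bar x$ and $\bar y$, so we are done.

Now suppose that $y=\bar x$. The bijection and the pairing compose to a permutation $\pi$ of $E(x)$ preserving $\kappa_x$ and $\sigma_x$. We obtain a planar system by putting any $\pi$-invariant cyclic order at $x$ and its reverse at $\bar x$, and leaving the rest of $\sigma$ unchanged. This has two consequences. All tripods are at $x$ or $\bar x$, since we can reverse $\sigma$ at these two vertices alone. And $\pm\sigma_x$ are the only $\pi$-invariant orders.

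Identify $(E(x),\sigma_x)$ with $\Z/k$. Then $\pi$ generates the translations by multiples of some divisor $m$ of $k$. If $m\ge2$, exchanging $i$ and $i+1$ for every multiple $i$ of $m$ gives an invariant order in which $(0,1,2)$ is reversed. It does not reverse $(0,2,k-1)$ if $m\ge3$, nor $(0,2,4)$ if $m=2$ and $k\ge6$. If $m=1$, each unit of $\Z/k$ gives a different invariant order, so $k\in\{4,6\}$. Two possibilities remain.
\begin{itemize}
\item $k=4$ and $m\le2$. Then $012$ and its translate $230$ have the same value, and (A) applies.
\item $k=6$ and $m=1$. Then $013$ and its translates $340$ and $124$ have the same value $v$. By (V4) in the quadrilateral $0134$, the tripod $014$ has value $v$. By (V4) in $0124$, so do $012$ and $024$. Every positive tripod is a translate of one of these.
\end{itemize}

\medskip\noindent
\textbf{Case 3: all vertices of degree $k$ are cut vertices.}
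Let $x$ be one of them, and put $E=E(x)=E(\bar x)$. The blocks at $x$ and at $\bar x$ define partitions $\ca$ and $\cb$ of $E$, each with at least two parts. Let $L^\circ$ be obtained by replacing $x$ by one vertex $x_A$ for each $A\in\ca$, and $\bar x$ by one vertex $\bar x_B$ for each $B\in\cb$. The only instances of (V3) lost in this way compare cycles in different blocks at $x$ or $\bar x$. Hence:
\begin{itemize}
\item[(C)] A rotation system of $L$ is planar if and only if it restricts to a planar system on $L^\circ$ and both $\ca$ and $\cb$ are non-crossing in its cyclic order of $E$.
\end{itemize}
Here \emph{non-crossing} means that no two parts contain alternating pairs.

Consider again the polygon with vertex set $E$. Call a proper non-empty interval of $E$ \emph{red} if it is a union of parts of $\ca$, and \emph{blue} if it is a union of parts of $\cb$. An interval is cut off by a segment joining interior points of two sides of the polygon, and we give the segment the colour of the interval.

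\begin{claim}
A red segment and a blue segment neither cross nor end on a common side.
\end{claim}

Suppose otherwise, and let $I$ and $I'$ be the two intervals. By (C), any cyclic order of $E$ yields a planar system if it keeps $I$ and $I'$ intervals and induces the old cyclic orders on $I$, $E\sm I$, $I'$ and $E\sm I'$. We find such an order other than $\pm\sigma_x$, which is a contradiction. The ends of the two segments cut $E$ into $r\in\{2,3,4\}$ intervals $E_1,\dots,E_r$.

If $r=2$, we may assume $|E_1|\ge2$. Move the first element of $E_1$ to the end of $E_1$. This reverses some triple, and preserves all triples avoiding that element.

If $r\ge3$, list the intervals in the order $E_r,\dots,E_1$, keeping the order within each. This reverses the triples meeting three intervals, and preserves those with two elements in one interval. So we are done unless $r=k=4$. In that case $|I|=|E\sm I|=2$. These two sets are not both parts of $\ca$, since by (B) they would form a split. So some singleton is red, and using it in place of $I$ gives $r=3$. The claim is proved.

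\smallskip
Since $\ca$ is non-crossing, there are $|\ca|-1$ disjoint red segments cutting the polygon into \emph{red regions}, each containing exactly one part of $\ca$. Choose $|\cb|-1$ blue segments in the same way. By the claim all these segments are disjoint, so they cut the polygon into $|\ca|+|\cb|-1$ convex \emph{cells}. Each cell is the intersection of a red region and a blue region.

Every cell contains a vertex of the polygon. Indeed, a cell bounded by segments of one colour is a whole region. A cell bounded by both colours contains, by the claim, a vertex at each of the two or more places where the colour changes along its boundary.

Let $J$ be the bipartite graph with vertex classes $\ca,\cb$ and edge set $E$, in which each element joins the two parts containing it. Its adjacent pairs correspond to the cells. It is connected, since adjacent cells lie in a common region. It has $|\ca|+|\cb|$ vertices, so it is a tree with some edges multiplied.

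Let $L'$ be the disjoint union of $L^\circ$ and $J$, with $x_A$ paired to $A$ and $\bar x_B$ paired to $B$. The new vertices have degree less than $k$. Define $\kappa'$ by restriction on $L^\circ$, and by (V1) on $J$. We need to check (V3) in $J$. A cycle of $J$ consists of two edges $a,b\in A\cap B$. A bridge parallel to it satisfies (V3) because $\kappa_{\bar x}=-\kappa_x$. Any other bridge is attached at one vertex only, say $A$, and its feet are the edges in $A\cap B'$ for a single $B'\ne B$. They have equal values by (V3) at $\bar x$, since $B$ and $B'$ come from different blocks.

To see that this is a reduction, take a planar system of $L'$ and draw $J$ accordingly. Some simple closed curve separates $\ca$ from $\cb$ and crosses each edge once (compare \cite{BFR}). To find it, put a new vertex in each face and join it to all corners of that face at vertices of $\ca$. The new edges form a connected graph containing $\ca$, and we take the boundary of a thin neighbourhood of a spanning tree. In the cyclic order of $E$ along this curve both partitions are non-crossing. The order agrees with the rotations at the vertices of one class of $J$ and is opposite to those of the other class. By (C), it extends the given system on $L^\circ$ to a planar system of $L$.

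Thus $\kappa'$ has a constant value $v$ on positive tripods. In $L$, this covers all positive tripods away from $x$ and $\bar x$, and all triangles contained in a part of $\ca$ or $\cb$. By (A), it remains to triangulate the polygon with such triangles.

Cut the polygon along a maximal family of non-crossing diagonals that miss all the chosen segments. If a piece contained segments of both colours, then one of its cells would be bounded by both colours. Two vertices of that cell, at places where the colour changes, would span a further diagonal separating a red segment from a blue one. So each piece lies in a red region or in a blue region, and we can triangulate the pieces arbitrarily.
\end{proof}

\section{Boundaries of chambers}\label{sec chambers}

Let $\phi$ embed a normal $n$-complex $X$ in $\BS^{n+1}$, $n\ge1$, with rotation system $\sigma$. After subdividing, we may regard $X$ as a subcomplex of a PL triangulation $K$ of $\BS^{n+1}$. Let $\hat K$ be obtained from the disjoint union of the $(n+1)$-simplices of $K$ by gluing along those $n$-simplices that are not in $X$. The natural map $p:\hat K\to\BS^{n+1}$ is a quotient map, and it is a homeomorphism over the complement of $X$.

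\begin{lemma}\label{cut}
\begin{enumerate}[\upshape(i)]
\item The space $p^{-1}(X)$ is naturally identified with $S(\sigma)$. Each component $\hat C$ of $\hat K$ consists of one chamber $C$ and one local hypersurface $S_C$.
\item If $\sigma$ is locally spherical, then $\hat C$ is a topological manifold with boundary $S_C$.
\item If in addition $S_C$ is a sphere, then $\hat C$ is a ball.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$. Identify the two oriented copies of a facet with its two sides. By the definition of $\sigma$, this gives a surjection $S(\sigma)\to p^{-1}(X)$ which is bijective over the interiors of facets and ridges.

Let $\tau$ be a non-empty simplex of $X$ of smaller dimension. Its link in $X$ is a normal complex of codimension one in the sphere that is its link in $K$. The copies of $\tau$ in $\hat K$ correspond to the chambers of this embedding, and its copies in $S(\sigma)$ correspond to the local hypersurfaces. By induction these are in bijection. So $p^{-1}(X)=S(\sigma)$.

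Each component $\hat C$ contains one chamber $C$. The sphere $\BS^{n+1}$ is obtained by attaching the connected space $\hat C$ to the connected space $\BS^{n+1}\sm C$ along $\hat C\cap S(\sigma)$. If this set were disconnected, $H_1(\BS^{n+1})$ would be non-zero. This proves (i).

Statement (ii) is clear over the interiors of facets and ridges. Near an interior point of a copy of $\tau$, the pair $(\hat C,S_C)$ is the product of $\mathbb R^{\dim\tau}$ with the cone on the corresponding pair for the link of $\tau$. By induction, that pair is a ball and its boundary. This proves (ii).

For (iii), the boundary of $\hat C$ has a collar \cite{MBr}. Its middle level is a bicollared $n$-sphere in $C\subset\BS^{n+1}$. By the generalised Schoenflies theorem \cite{MBr}, such a sphere bounds a ball on each side. One of these balls is $\hat C$ with half of the collar removed, and this is homeomorphic to $\hat C$.
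\end{proof}

\begin{corollary}\label{cone}
Let $\sigma$ be a locally spherical rotation system of a normal complex $X$ whose local hypersurfaces are spheres. Then all embeddings inducing $\sigma$ are equivalent.
\end{corollary}
\begin{proof}
Let $M$ be obtained from $X$ by attaching the cone on each local hypersurface along its natural map to $X$. This space depends only on $X$ and $\sigma$. By Lemma~\ref{cut}, every embedding inducing $\sigma$ extends to a homeomorphism $M\to\BS^{n+1}$.
\end{proof}

\begin{lemma}\label{hom}
Suppose also that $n\ge2$, that $X$ is $(n-1)$-connected and that $\sigma$ is locally spherical. Let $N$ be a regular neighbourhood of $X$. For each chamber $C$, the set $B_C=C\sm\inter N$ is a compact acyclic PL manifold, and $S_C$ is a homology sphere homotopy equivalent to $\partial B_C$.
\end{lemma}
\begin{proof}
By Alexander duality $C$ is acyclic. It is the interior of the compact manifold $\hat C$, so $S_C$ is a homology sphere. Since $N\sm X\cong\partial N\times[0,1)$, the chamber $C$ is $B_C$ with an open collar attached. Hence $B_C$ is acyclic.

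The end of $C$ has a basis of neighbourhoods of the form $\partial B_C\times(t,1)$, and another of the form $S_C\times(0,t)$. Inclusions between members of the same basis are homotopy equivalences. Interleaving the two bases gives $\partial B_C\simeq S_C$.
\end{proof}

\section{Fillings}\label{sec fill}

To prove that an embedding is not unique we need to construct others. We do so by filling in the boundary of a thickening of the complex.

\subsection{Dimension two}

The next lemma is Carmesin's embedding theorem \cite{Car} (see also \cite{Neu}), with the drawings of the links prescribed.

\begin{lemma}\label{real}
Let $X$ be a simply connected $2$-complex. Draw each link graph in its own oriented 2-sphere, so that the rotations form a rotation system of $L_X$. Then some embedding of $X$ in $\BS^3$ induces these drawings.
\end{lemma}
\begin{proof}
For each vertex take an oriented ball containing the cone over the given drawing. For each edge lying in $d$ triangles, attach a 1-handle containing $K_{1,d}\times[0,1]$. The rotations at its two ends are opposite, so this can be done compatibly with the orientations and with the labels of the triangles. The triangles now define disjoint simple closed curves on the boundary of an orientable handlebody. Attach 2-handles along them.

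We obtain a compact 3-manifold that deformation retracts onto $X$. It is simply connected, so its boundary consists of spheres. Capping these with balls gives $\BS^3$, by the Poincar\'e conjecture.
\end{proof}

\subsection{Higher dimensions}

A group $\Gamma$ is \emph{superperfect} if $H_1(\Gamma)=H_2(\Gamma)=0$. The fundamental group of an acyclic space is superperfect. The following argument is Kervaire's \cite{Ker}.

\begin{lemma}\label{kerv}
Let $B$ be a compact acyclic PL $m$-manifold, $m\ge5$, and let $\theta:\pi_1(B)\to\Gamma$ be a homomorphism to a finitely presented superperfect group. Then there is a compact acyclic PL manifold $B'$ with $\partial B'=\partial B$ and $\pi_1(B')=\Gamma$, for which $\pi_1(\partial B')\to\Gamma$ is the map induced by $\theta$.
\end{lemma}
\begin{proof}
Being acyclic, $B$ is smoothable and stably parallelisable. Attach 1-handles and 2-handles to $B\times[0,1]$ in the interior of $B\times\{1\}$, keeping it stably parallelisable, so that the fundamental group becomes $\Gamma$ and the inclusion of $B$ induces $\theta$. The only non-zero reduced homology group of the result is $H_2$, which is free. Since $H_2(\Gamma)=0$, all its classes are spherical.

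The dual handles have index at least $4$, and $m\ge5$. So a basis of $H_2$ is represented by disjoint embedded spheres in the upper boundary, with trivial normal bundles. Attach 3-handles along them. This gives an acyclic manifold $U$ with fundamental group $\Gamma$. Let $B'$ be its upper boundary. By duality $H_*(U,B')\cong H^{m+1-*}(U,B)=0$. All dual handles have index at least $3$, so $\pi_1(B')=\Gamma$.
\end{proof}

\begin{lemma}\label{fill}
Let $\Sigma$ be a PL homology $n$-sphere, $n\ge4$, with $\pi_1(\Sigma)\ne1$. Then $\Sigma$ bounds a compact acyclic PL manifold whose fundamental group is non-trivial and is normally generated by the image of $\pi_1(\Sigma)$.
\end{lemma}
\begin{proof}
Every finitely presented group embeds in a finitely presented acyclic group \cite{BDM}. Embed $\pi_1(\Sigma)$ in such a group $H$. We first find a compact acyclic PL manifold $B$ with boundary $\Sigma$ over which the map $\Sigma\to K(H,1)$ extends.

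For $n\ge5$ we use a theorem of Hausmann and Vogel \cite[Section 4]{HV}: the group of PL homology $n$-spheres mapping to a space $Y$, modulo homology cobordism over $Y$, is isomorphic to $\pi_n(Y^+)$, where $Y^+$ is the plus construction. For $Y=K(H,1)$ the space $Y^+$ is contractible. So $\Sigma$ is homology cobordant over $Y$ to $\BS^n$, and capping off this sphere gives $B$.

For $n=4$, the manifold $\Sigma$ is smoothable and spin, with signature $0$. As $H$ is acyclic, $\Omega_4^{\mathrm{Spin}}(K(H,1))=\Omega_4^{\mathrm{Spin}}$, and this group is detected by the signature. So $\Sigma$ bounds a spin manifold $W$ over $K(H,1)$. After surgeries, $W$ is connected and $\pi_1(W)=H$. Every class in $H_2(W)$ is then represented by an embedded sphere with trivial normal bundle, and surgery on it preserves these properties.

The homology computations of Kervaire and Milnor \cite[Lemmas 5.6--5.8]{KM} now apply, since $H_1(W)=0$ and $\partial W$ is a homology sphere. Surgery on a generator of an infinite cyclic summand of $H_2(W)$ removes that summand. If $H_2(W)$ is finite, surgery on a non-zero class gives a group of rank one with smaller torsion subgroup. After finitely many surgeries $H_2(W)=0$. Then $W$ is acyclic by duality, and we put $B=W$.

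In both cases some $g\in\pi_1(\Sigma)$ is non-trivial in $\pi_1(B)$. By the Adian--Rabin construction \cite[Lemma 3.6]{Mil}, $\pi_1(B)$ embeds in a finitely presented group $R$ that is normally generated by $g$. As $g$ is a product of commutators, $R$ is perfect. Its universal central extension $\Gamma$ is finitely presented and superperfect. Since $\pi_1(B)$ is superperfect, its embedding in $R$ lifts to an embedding $\theta$ in $\Gamma$. The quotient of $\Gamma$ by the normal closure of $\theta(g)$ is both abelian and perfect, so it is trivial. Now apply Lemma~\ref{kerv}.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{neg} and \ref{high}}\label{sec proof}

\begin{proof}[Proof of Theorem~\ref{high}]
We use the notation of Lemma~\ref{hom}. Each local hypersurface is a closed manifold and a homology sphere. If it is simply connected, it is a sphere by the Poincar\'e conjecture. So (i) follows from Corollary~\ref{cone}.

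For $n=2$ every homology sphere is a sphere, so in (ii) we have $n\ge4$. Let $C_0$ be a chamber with $\pi_1(\partial B_{C_0})\neq1$. Lemma~\ref{kerv} with $\Gamma=1$ replaces each $B_C$ by a contractible manifold with the same boundary. Glue these to $N$ to obtain a closed PL manifold $M$. Define $M'$ in the same way, but with the manifold of Lemma~\ref{fill} in place of $B_{C_0}$.

Replacing an acyclic submanifold of codimension zero in a homology sphere by another one gives a homology sphere, by the Mayer--Vietoris sequence. Moreover, $N$ is simply connected, and the fundamental group of each filling is normally generated by that of its boundary. So $M$ and $M'$ are simply connected, by van Kampen's theorem. Both are therefore PL homeomorphic to $\BS^{n+1}$. Orienting them compatibly with $N$, we obtain two embeddings inducing $\sigma$. All chambers of the first are simply connected, and one chamber of the second is not.
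\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{tame} it suffices to consider PL embeddings.

\emph{Sufficiency.} Let $X$ be coherent, and let $\phi,\psi$ be embeddings. By Theorem~\ref{rot}, their rotation systems are equal or opposite. We enlarge $X$ until all links are connected.

Let $a,b$ lie in different components of the link of a vertex $v$. Then $ab$ is not an edge, since $X$ is simply connected. Add a triangle $vab$ with free edge $ab$. This preserves the homotopy type. It joins two components of the link of $v$, and adds pendant edges to the links of $a$ and $b$. If the two components lie on a common face of the drawn link of $v$, with $a$ and $b$ on that face, then the embedding extends: draw the triangle as a thin strip along the path $avb$.

If $X$ has no tack, every disconnected link is a forest, which has only one face. Choose $a$ and $b$ of degree at most $1$ in the link. Then both embeddings extend, and no tripod or tack is created.

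If $X$ has a tack, then the rank is $0$, so there is no tripod. The link containing the tack consists of a cycle and a path, possibly of length $0$. Take $a$ on the cycle and $b$ at an end of the path. Both embeddings extend. The new complex has no tack, and $va$ is its only edge lying in three triangles. So the two rotation systems are again equal or opposite.

Repeating these steps, we reach a simply connected complex with connected links. It is a point or an edge, for which the statement is clear, or it is normal. In the latter case, compose $\psi$ with a reflection if necessary so that the rotation systems are equal. The local surfaces are spheres by Lemma~\ref{hom}, and Corollary~\ref{cone} shows that the embeddings are equivalent.

\emph{Necessity.} Let $X$ be uniquely embeddable. By Lemma~\ref{real}, it has only one planar rotation system up to reversal. By Theorem~\ref{rot}, the rank is at most $1$. If $X$ is not coherent, it therefore has a tack $(Z,D)$, and also a tripod or a second tack.

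Direct all cycles of the links. An embedding gives each tack a sign, according to the side of the cycle on which the component lies. An ambient homeomorphism either preserves the signs of all tripods and tacks, or reverses them all. By Lemma~\ref{real}, it suffices to redraw the links so that one sign changes and another does not.

We can shrink $D$ and move it to the other side of $Z$, keeping its rotations. This changes the sign of $(Z,D)$, but not that of any tripod or of any tack $(Z,D')$ with $D'\ne D$. In the remaining case there is no tripod, and there is a tack $(Z',D')$ with $Z'\ne Z$. Then $Z$ is a whole component of its link. Redraw it with the same image and the opposite direction. This changes the sign of $(Z,D)$ but not that of $(Z',D')$.

\emph{Complexity.} It is easy to decide whether there are zero, one or more tacks. There are polynomially many tripods. Whether (V3) equates two given tripods is a question about at most three disjoint paths with prescribed ends, which can be answered in polynomial time \cite{GM}. The computation of the rank in Section~\ref{sec def} then takes polynomially many rounds of Gaussian elimination.
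\end{proof}

\begin{proof}[Proof of Theorem~\ref{shell}]
We show by induction on $n$ that the local hypersurfaces of any embedded shellable $n$-complex $X$ are spheres. The theorem then follows from Lemma~\ref{3con} and Corollary~\ref{cone}. For $n=1$ they are circles. Let $n\ge2$. The links of $X$ are shellable and inherit embeddings in spheres, so the rotation system is locally spherical by induction. By Lemma~\ref{hom} and the Poincar\'e conjecture, it suffices to show that the components of $(\inter N)\sm X\simeq\partial N$ are simply connected.

Delete open facets from $X$ to obtain a collapsible complex $X_0$. It has a regular neighbourhood $N_0\subset\inter N$ which is a ball, with $N_0\sm X_0\cong\BS^n\times[0,1)$. As $N$ is simply connected, so is $U=(\inter N)\sm X_0$, by van Kampen's theorem.

The deleted open facets are disjoint, simply connected, closed subsets of $U$. They are bicollared, by Lemma~\ref{cut}(ii) and the collar theorem. By van Kampen's theorem again, the fundamental group of each component of their complement in $U$ is a free factor of $\pi_1(U)=1$.
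\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
Let $W$ be a compact contractible PL $(n+1)$-manifold that embeds in $\BS^{n+1}$. Take the barycentric subdivision of a triangulation of $W$, and let $X_W$ be its $n$-skeleton. This complex is normal and $(n-1)$-connected.

Each link graph of $X_W$ is the 1-skeleton of a triangulated 2-sphere, or of a triangulated disc whose boundary is a full subcomplex. So it is 3-connected. The local hypersurfaces of $X_W$ are $\partial W$ and the boundaries of the $(n+1)$-simplices. These are PL manifolds, so the rotation system is locally spherical. By Lemma~\ref{3con} and Corollary~\ref{cone}, the links of $X_W$ are uniquely embeddable. Thus $X_W\in\mathcal C_n$.

For $n=3$, Lickorish \cite{Lic} constructed a smooth compact contractible 4-manifold $W$ with two smooth embeddings in $\BS^4$ whose complements have different fundamental groups. After triangulating, they restrict to inequivalent embeddings of $X_W$.

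For $n\ge4$, every PL homology $n$-sphere $\Sigma$ bounds a compact contractible PL manifold $W$ \cite{Ker}. The double of $W$ is a homotopy sphere, so $W$ embeds in $\BS^{n+1}$. By Theorem~\ref{high} and Lemma~\ref{3con}, $X_W$ is uniquely embeddable if and only if $\Sigma$ is simply connected. For an example where it is not, take $\Sigma=\partial(P\times D^{n-2})$, where $P$ is the Poincar\'e homology sphere with an open ball removed.

Finally, for each $n\ge5$ Novikov constructed a computable sequence of triangulated PL homology $n$-spheres for which simple connectivity is undecidable; see \cite{CheL}. Given such a $\Sigma$, we can find $W$ by exhaustive search, because being a contractible PL manifold with boundary PL homeomorphic to $\Sigma$ has a finite certificate. An algorithm for unique embeddability, applied to $X_W$, would decide whether $\pi_1(\Sigma)=1$.
\end{proof}

\noindent\textbf{Remark.} Simple connectivity is not necessary for unique embeddability in $\BS^3$. Let $W$ be the exterior of a non-trivial knot, and define $X_W$ as above. By Lemmas~\ref{3con} and~\ref{cut}, every embedding of $X_W$ extends to an embedding of $W$. Every PL torus in $\BS^3$ bounds a solid torus, so the closure of the remaining chamber is one. By the theorem of Gordon and Luecke \cite{GL}, only one slope on $\partial W$ can be its meridian. Hence all embeddings of $X_W$ are equivalent.

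\medskip
The missing case $n=3$ of Theorem~\ref{high}(ii) leads to the following question.

\begin{problem}
Let $N\subset\BS^4$ be a compact simply connected PL 4-manifold whose boundary consists of homology spheres, not all simply connected. Must $N$ have a second, inequivalent embedding in $\BS^4$?
\end{problem}

\end{document}
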